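\documentclass[letterpaper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\declaretheorem[numberwithin=section]{theorem}
\declaretheorem[numberlike=theorem]{lemma}
\declaretheorem[numberlike=theorem]{corollary}
\declaretheorem[numberlike=theorem]{definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tO}{\widetilde{O}}
\DeclareMathOperator{\MM}{MM}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\poly}{poly}
\newcommand{\mA}{\mathbf{A}}
\newcommand{\mB}{\mathbf{B}}
\newcommand{\mC}{\mathbf{C}}
\newcommand{\mD}{\mathbf{D}}
\newcommand{\mF}{\mathbf{F}}
\newcommand{\mH}{\mathbf{H}}
\newcommand{\mI}{\mathbf{I}}
\newcommand{\mK}{\mathbf{K}}
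\newcommand{\mM}{\mathbf{M}}
\newcommand{\mP}{\mathbf{P}}
\newcommand{\mQ}{\mathbf{Q}}
\newcommand{\mW}{\mathbf{W}}
\newcommand{\mY}{\mathbf{Y}}

\title{Dynamic Distances Without Displacement Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Van den Brand, Karczmarz, and Patel recently showed that exact distances in an unweighted directed graph can be maintained under edge insertions and deletions with $O(n^{1.58})$ worst-case update and query time. They store the Frobenius form of a weighted adjacency matrix $\mA$ implicitly, through a change of basis of small displacement rank. This calls for algorithms that multiply and invert such structured matrices.

We give a short, elementary proof of their theorem, with the entire update/query tradeoff and $O(n^2)$ space. Each vertex is labeled by two polynomials. Any entry of $\adj(x\mI-\mA)$, and hence any distance, is decoded from two labels by a modular product. By the Sherman--Morrison formula, the effect of an edge update on a label can be computed from that label and $O(1)$ further polynomials. So we keep a log of updates and replay it only for the vertices we need. Clearing the log takes a constant number of polynomial matrix products. The same argument recovers the known subquadratic bounds for dynamic powers and characteristic polynomials of generic matrices.
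\end{abstract}

\tableofcontents
\clearpage

\section{Introduction}

In the fully dynamic distance problem, an unweighted directed graph on $n$ vertices receives edge insertions and deletions, interleaved with queries for the distance between two vertices. Breadth-first search answers a query in $O(n^2)$ time. A combinatorial algorithm with polynomially smaller update and query time would refute the combinatorial Boolean matrix multiplication conjecture~\cite{AW14}, and the known subquadratic solutions are all algebraic. This paper asks how little algebra is needed for the fastest of them.

\paragraph{Dynamic Matrix Inverse}
Sankowski~\cite{San05} obtained the first subquadratic bound by maintaining the inverse of a polynomial matrix, truncated at a small degree. The truncated inverse reveals short distances, and long ones are pieced together through a hitting set. Refinements of this scheme~\cite{BNS19,KS23} brought the update and query time down to $O(n^{1.673})$.

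\paragraph{Dynamic Frobenius Form}
A Frobenius form $\mA=\mK\mC\mK^{-1}$, with $\mC$ a companion matrix, encodes the first $n$ powers of $\mA$ in $O(n^2)$ space~\cite{SW19,KS23}. It can be updated in $\tO(n^2)$ time~\cite{FS11,KS23}. Van den Brand, Karczmarz, and Patel~\cite{BKP26} made the update subquadratic, and so reached $O(n^{1.58})$ for distances. They observed that $k$ updates multiply $\mK$ by a Toeplitz-like matrix of displacement rank $O(k)$, which can be stored through its generators.

Their proof needs a fair amount of machinery. It computes the Frobenius form of a perturbed companion matrix, and inverts the resulting change of basis with the randomized structured solver of~\cite{BJS08}. It then develops a rectangular multiplication algorithm for Toeplitz-like matrices, based on a decomposition of truncated products into $\log n$ scales. Finally, it invokes a theorem of~\cite{KS23} to represent the graph by a generic matrix.

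\paragraph{Dynamic Adjugate}
We replace all of this by identities for the adjugate of $x\mI-\mA$. Modulo the characteristic polynomial, the adjugate is an outer product of two vectors, and we treat their entries as vertex labels. The main point is that \emph{each label can be updated on its own}, so an accumulated change of basis never has to be represented, multiplied, or inverted.

\subsection{Our Results}

We write $\MM(a,b,c)$ for the cost of multiplying an $a\times b$ matrix by a $b\times c$ matrix, and $\tO(\cdot)$ suppresses polylogarithmic factors.

\paragraph{Dynamic Distance}
We give a new proof of the main theorem of~\cite{BKP26}.

\begin{restatable}[{\cite[Theorem 1.1]{BKP26}}]{theorem}{thmdistances}\label{thm:distances}
For every $1\le k\le n$, there is a Monte Carlo data structure for unweighted directed $n$-vertex graphs that handles an edge insertion or deletion in $\tO(nk+\MM(n,k,k)n/k^2)$ worst-case time and returns the exact distance between any two vertices in $\tO(nk)$ time. It uses $O(n^2)$ space, and its answers are correct with high probability.
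\end{restatable}

Here ``high probability'' means that, for any prescribed $q=\poly(n)$ and constant $\tau>0$, all answers during the first $q$ updates are correct with probability at least $1-n^{-\tau}$. As in~\cite{BKP26}, the updates may depend on earlier answers, and preprocessing takes $\tO(n^\omega)$ time, where $\omega$ is the matrix multiplication exponent. The bounds of~\cite{ADW25} give $\MM(k^{1.725},k,k)=O(k^3)$, as calculated in~\cite[Section 6.1]{BKP26}. So for $k\approx n^{1/1.725}$, both operations take $O(n^{1.58})$ time.

\paragraph{Dynamic Adjugate}
Theorem~\ref{thm:distances} follows from a deterministic algebraic data structure. Fix two vectors $b,c\in\F^n$. Call a matrix $\mA\in\F^{n\times n}$ \emph{admissible} if the polynomials $c^\top\adj(x\mI-\mA)\,b$ and $\det(x\mI-\mA)$ are coprime.

\begin{restatable}{theorem}{thmadjugate}\label{thm:adjugate}
Let $|\F|\ge 4n$ and $1\le k\le n$. Suppose $\mA\in\F^{n\times n}$ undergoes entry updates and is admissible at all times. After $\tO(n^\omega)$ operations of preprocessing, we can deterministically maintain $\det(x\mI-\mA)$ with $\tO(nk+\MM(n,k,k)n/k^2)$ operations per update in the worst case, and return any entry of $\adj(x\mI-\mA)$ in $\tO(nk)$ operations. The space is $O(n^2)$.
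\end{restatable}

\paragraph{Dynamic Matrix Powers and Characteristic Polynomial}
A matrix $\mA$ is \emph{generic} (or cyclic) if $v,\mA v,\dots,\mA^{n-1}v$ is a basis for some vector $v$. Choosing $b$ and $c$ at random recovers two more results of~\cite{BKP26}.

\begin{restatable}[{\cite[Theorems 1.2 and 1.5]{BKP26}}]{corollary}{corpowers}\label{cor:powers}
Let $\F$ be a finite field whose size is at least a sufficiently large polynomial in $n$. Suppose $\mA\in\F^{n\times n}$ stays generic under entry updates. Within the bounds of Theorem~\ref{thm:adjugate}, and with high probability, we can maintain the characteristic polynomial of $\mA$ and answer queries that ask for $(\mA^1)_{s,t},\dots,(\mA^n)_{s,t}$.
\end{restatable}

We claim no improved running times. We also do not reprove the two results of~\cite{BKP26} on a single batch of updates (Theorems 1.3 and 1.4 there). Our batch procedure spends an extra $\tO(nk^2)$ operations, which is harmless only because it is spread over $k$ updates.

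\subsection{Further Related Work}

Several of our ingredients come from earlier work. The rank-one structure of the adjugate modulo the determinant is classical, and Storjohann~\cite{Sto15} used it for static matrix inversion under the name \emph{outer product adjoint formula}. Projecting onto two vectors $b,c$ is familiar from Wiedemann's algorithm~\cite{Wie86}. Our labels are a re-encoding of the iterates $\mA^\ell b$ and $c^\top\mA^\ell$, from which Karczmarz and Sankowski~\cite{KS23} build the Frobenius form. The use of randomly weighted self-loops also follows~\cite{KS23}. The idea of maintaining such an $O(n^2)$-size encoding lazily is due to~\cite{BKP26}.

Lazy updates with periodic resets go back to~\cite{San04}, and reading distances off an adjugate to~\cite{San05}. Low-rank updates of adjugates were applied to sensitivity oracles in~\cite{BS19}. Lemma~\ref{lem:product} is a structured matrix product of the kind studied in~\cite{BJS08,BJMS17,BKP26}. As in those papers and in~\cite{KS23}, we cut long polynomials into short blocks, and we obtain quotients as in Barrett reduction~\cite{Bar86}.

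What is new here is the label-by-label replay of updates, together with a reset that works at a single scale. The proofs use only the textbook facts listed in Section~\ref{sec:prelim}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Fields and Complexity}
Throughout, $\F$ is a field with at least $4n$ elements, and $1\le k\le n$ is an integer. We count field operations and stored field elements. For graphs we take $\F=\Z_p$ with $p=\poly(n)$, where an element fits in $O(1)$ words and an operation takes $\tO(1)$ time. As usual, a matrix product is taken to need workspace linear in the size of its input and output. Since $\MM(n,k,k)\ge nk$, we have $\MM(n,k,k)n/k\ge n^2$.

The characteristic polynomial of an $n\times n$ matrix can be computed in $\tO(n^\omega)$ operations~\cite{Kel85}. The Schwartz--Zippel lemma~\cite{Sch80,Zip79} says that a nonzero polynomial of total degree $d$ over a finite field $\F$ vanishes at a uniformly random point with probability at most $d/|\F|$.

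\paragraph{Polynomials}
The degree of a rational function is the degree of its numerator minus that of its denominator, and $\deg 0=-\infty$. The \emph{polynomial part} $\lfloor\rho\rfloor$ of a rational function $\rho$ is the unique polynomial with $\deg(\rho-\lfloor\rho\rfloor)<0$. Thus $\alpha\bmod\beta=\alpha-\beta\lfloor\alpha/\beta\rfloor$. These operations act entrywise on vectors and matrices, whose degree is the largest degree of an entry.

For polynomials of degree $O(d)$, multiplication, division with remainder, inversion modulo a coprime polynomial, evaluation at $O(d)$ points, and interpolation each take $\tO(d)$ operations~\cite[Chapters 8--11]{GG13}. Hence an $n\times k$ and a $k\times k$ matrix of degree less than $m\le 2n$ can be multiplied in $\tO(m\cdot\MM(n,k,k))$ operations: evaluate at $2m-1$ points, multiply, and interpolate.

\paragraph{Adjugates and Labels}
For $\mA\in\F^{n\times n}$, we write
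\[
\chi=\det(x\mI-\mA),\qquad \mB=\adj(x\mI-\mA)=\chi\cdot(x\mI-\mA)^{-1}.
\]
Then $\chi$ is monic of degree $n$, and $\mB$ is a polynomial matrix of degree less than $n$. As a formal series in $1/x$,
\begin{equation}\label{eq:series}
\mB/\chi=\sum_{\ell\ge0}\mA^\ell x^{-\ell-1}.
\end{equation}
Primed symbols always refer to a second matrix $\mA'$. If $\mA'=\mA+uv^\top$ with $u,v\in\F^n$, then
\begin{equation}\label{eq:sm}
\chi'=\chi-v^\top\mB u,\qquad \chi\mB'=\chi'\mB+(\mB u)(v^\top\mB).
\end{equation}
Indeed, let $\mM=x\mI-\mA$. The first identity is the determinant lemma $\chi'/\chi=1-v^\top\mM^{-1}u$. The second is the Sherman--Morrison formula $(\mM-uv^\top)^{-1}=\mM^{-1}+(\chi/\chi')\,\mM^{-1}uv^\top\mM^{-1}$, multiplied by $\chi\chi'$.

\begin{definition}[Labels]
For the fixed vectors $b,c\in\F^n$, let
\[
f=\mB b,\qquad g=\mB^\top c,\qquad h=c^\top\mB b.
\]
The \emph{label} of an index $s$ is $(f_s,g_s)$, and the \emph{header} of $\mA$ is $(\chi,h)$. The header and the $n$ labels form the \emph{table} of $\mA$.
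\end{definition}

A label occupies $O(n)$ space, and a table $O(n^2)$. In this notation, $\mA$ is admissible when $\gcd(h,\chi)=1$. The eigenvalues of $h(\mA)$ are the values of $h$ at the roots of $\chi$, so
\begin{equation}\label{eq:admissible}
\mA\text{ is admissible}\iff\det h(\mA)\ne0.
\end{equation}

\section{Technical Overview}

\paragraph{Distances via Labels}
Let $\mA$ be a randomly weighted adjacency matrix. The first power of $\mA$ with a nonzero $(s,t)$ entry gives the distance from $s$ to $t$, so by~\eqref{eq:series} that distance is $n-1-\deg\mB_{s,t}$. We cannot store $\mB$, which has $n^3$ coefficients. However, $\mB_{s,t}=f_sg_t\,h^{-1}\bmod\chi$, so the header and two labels suffice.

\paragraph{Warm-up: Quadratic Time Updates}
Suppose entry $(i,j)$ of $\mA$ changes. By~\eqref{eq:sm}, the new label of $s$ is given by a constant-size formula in its old label, the header, and the two polynomials $f_j,g_i$. Evaluating the formula for every $s$ updates the table in $\tO(n^2)$ time.

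\paragraph{Subquadratic Time Updates}
Instead, we leave the table as it is and append the header and $f_j,g_i$ to a log. With $O(k)$ logged updates, any one label can be brought up to date in $\tO(nk)$ time by replaying them. A query needs two current labels, and so does an update.

\paragraph{Reset}
Every $k$ updates we refresh the table. We use replay for the $O(k)$ endpoints of the updated edges, at a total cost of $\tO(nk^2)$. All other labels are then determined linearly through $k$ columns and $k$ rows of the old adjugate. Section~\ref{sec:product} shows how to multiply by these without writing them down.

\section{Batched Modular Products}\label{sec:product}

This section contains the one computation needed for the reset. It multiplies the $n\times k$ matrix $fu^\top\bmod\chi$, which has $n^2k$ coefficients, by a vector.

\begin{lemma}\label{lem:product}
Let $\chi\in\F[x]$ have degree $n$, and let $f\in\F[x]^n$ and $u,w\in\F[x]^k$ have degree less than $n$. Then $(fu^\top\bmod\chi)\,w$ can be computed in $\tO(\MM(n,k,k)n/k+nk^2)$ operations and $O(n^2)$ space.
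\end{lemma}

\begin{proof}
Let $m=\lceil 2n/k\rceil\le 3n/k$ and $z=(1,x^m,\dots,x^{(k-1)m})^\top$. Call a polynomial matrix \emph{short} if it has $k$ columns and degree less than $m$. By cutting its entries into blocks of $m$ coefficients, any polynomial vector of degree less than $2n$ can be written as a short matrix times $z$.

Write $f=\mF z$ with $\mF$ short, and let $\mP=zu^\top\bmod\chi$, a $k\times k$ matrix. Since $\mF\mP\equiv fu^\top\pmod\chi$,
\[
fu^\top\bmod\chi=\mF\mP-\chi\mQ,\qquad\text{where }\mQ=\lfloor\mF\mP/\chi\rfloor.
\]

\paragraph{Computing the Quotient}
Let $\mH=\lfloor x^m\mP/\chi\rfloor$, which is short because $\deg\mP<n$. The difference
\[
\mF\mP/\chi-\mF\mH/x^m=(\mF/x^m)\,(x^m\mP/\chi-\mH)
\]
is a product of two matrices of negative degree. Therefore $\mQ=\lfloor\mF\mH/x^m\rfloor$, and $\mQ$ is short.

\paragraph{Computing the Product}
The vectors $\mP w$ and $\chi w$ have degree less than $2n$. Write $\mP w=\mY z$ and $\chi w=\mW z$ with short $k\times k$ matrices $\mY,\mW$. Then
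\[
(fu^\top\bmod\chi)\,w=\mF(\mP w)-\mQ(\chi w)=(\mF\mY-\mQ\mW)\,z.
\]

\paragraph{Time and Space}
We generate the $k^2$ entries of $\mP$ one at a time. For each, we compute the corresponding entry of $\mH$, add its contribution to $\mP w$, and discard it. All polynomials involved have degree $O(n)$, so this step and the computation of $\chi w$ take $\tO(nk^2)$ operations.

The three products $\mF\mH$, $\mF\mY$, $\mQ\mW$ each multiply a short $n\times k$ matrix by a short $k\times k$ matrix, in $\tO(\MM(n,k,k)n/k)$ operations. The final multiplication by $z$ consists of $O(nkm)=O(n^2)$ additions. Every stored matrix has $O(nkm)=O(n^2)$ coefficients.
\end{proof}

\section{Updating the Labels}

We first show how labels are decoded, then how one label passes through one update, and finally how the whole table passes through $k$ updates.

\subsection{Decoding the Adjugate}

\begin{lemma}\label{lem:decode}
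If $\mA$ is admissible, then $\mB=h^{-1}fg^\top\bmod\chi$, where $h^{-1}$ is the inverse modulo $\chi$. In particular, $\mB_{s,t}$ can be computed from the header, $f_s$, and $g_t$ in $\tO(n)$ operations.
\end{lemma}

\begin{proof}
For $\mA'=\mA+bc^\top$, identity~\eqref{eq:sm} reads $\chi\mB'=(\chi-h)\mB+fg^\top$. Hence $h\mB\equiv fg^\top\pmod\chi$. The claim follows because $\deg\mB<\deg\chi$.
\end{proof}

\subsection{Single-Entry Update}

The \emph{record} of an update $\mA'=\mA+\delta e_ie_j^\top$ is the tuple $(i,j,\delta,\chi,h,f_j,g_i)$, where the four polynomials belong to the matrix $\mA$ before the update. A record occupies $O(n)$ space.

\begin{lemma}[Replay]\label{lem:replay}
Let $\mA$ be admissible. Given the record of an update to $\mA$, we can compute the new header in $\tO(n)$ operations. Given also the old label of an index $s$, we can compute its new label in $\tO(n)$ operations.
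\end{lemma}

\begin{proof}
Apply~\eqref{eq:sm} with $u=\delta e_i$ and $v=e_j$. Multiplying its second identity by $b$ on the right, by $c^\top$ on the left, or by both, we obtain
\begin{align*}
\chi'&=\chi-\delta\,\mB_{j,i}, & f'_s&=(\chi'f_s+\delta\,\mB_{s,i}\,f_j)/\chi,\\
h'&=(\chi'h+\delta\,g_if_j)/\chi, & g'_s&=(\chi'g_s+\delta\,g_i\,\mB_{j,s})/\chi.
\end{align*}
Lemma~\ref{lem:decode} decodes $\mB_{j,i}$, $\mB_{s,i}$, and $\mB_{j,s}$ from the pairs $(f_j,g_i)$, $(f_s,g_i)$, and $(f_j,g_s)$, respectively. What remains is $O(1)$ arithmetic operations on polynomials of degree $O(n)$.
\end{proof}

\subsection{Batch Update}

\begin{lemma}[Reset]\label{lem:reset}
Let $\mA'$ result from $\mA$ by $k$ entry updates, each applied to an admissible matrix. Given the table of $\mA$ and the $k$ records, we can compute the table of $\mA'$ in $\tO(\MM(n,k,k)n/k+nk^2)$ operations and $O(n^2)$ space.
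\end{lemma}

\begin{proof}
The last record yields the header $(\chi',h')$ by Lemma~\ref{lem:replay}. Write $\mA'=\mA+\mD$, where $\mD=\sum_{r=1}^k\delta_re_{i_r}e_{j_r}^\top$ is the sum of the updates. Since $(x\mI-\mA')f'=\chi'b$, we have $(x\mI-\mA)f'=\chi'b+\mD f'$. Multiplying by $\mB$ gives
\[
\chi f'=\chi'f+\sum_{r=1}^k(\mB e_{i_r})\,\delta_rf'_{j_r}.
\]
Define $u,w\in\F[x]^k$ by $u_r=h^{-1}g_{i_r}\bmod\chi$ and $w_r=\delta_rf'_{j_r}$. By Lemma~\ref{lem:decode}, $\mB e_{i_r}=fu_r\bmod\chi$, and so
\[
f'=\bigl(\chi'f+(fu^\top\bmod\chi)\,w\bigr)/\chi.
\]
The old table gives $u$ in $\tO(nk)$ operations. We get each $f'_{j_r}$ by replaying the $k$ records on the label of $j_r$, so $w$ costs $\tO(nk^2)$ operations. Lemma~\ref{lem:product} computes $(fu^\top\bmod\chi)\,w$ within the claimed bounds, and the rest of the formula takes $\tO(n^2)$ operations.

Transposing the matrices and exchanging $b$ with $c$ exchanges $f$ with $g$ and leaves the headers unchanged. Hence the same procedure computes $g'$.
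\end{proof}

\section{Dynamic Algorithms}

We now assemble the algebraic data structure, and then apply it to graphs.

\subsection{Dynamic Adjugate and Matrix Powers}

\thmadjugate*

\begin{proof}
We store the table of an earlier version of $\mA$, called the \emph{checkpoint}, a log with the records of all updates since the checkpoint, and the current header. The log will never hold more than $2k$ records. We can therefore \emph{look up} the current label of any index in $\tO(nk)$ operations, by copying its label from the table and replaying the log on it (Lemma~\ref{lem:replay}).

\paragraph{Initialization}
The first checkpoint is the input matrix. We compute $\chi$, and also $b,\mA b,\dots,\mA^{n-1}b$ by doubling: multiplying the first $2^r$ of these vectors by $\mA^{2^r}$ gives the next $2^r$. By~\eqref{eq:series}, $f=\lfloor\chi\sum_{\ell<n}\mA^\ell b\,x^{-\ell-1}\rfloor$, since the omitted terms have negative degree. We obtain $g$ in the same way from $\mA^\top$ and $c$, and $h=c^\top f$. The total cost is $\tO(n^\omega)$.

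\paragraph{Update}
To add $\delta$ to entry $(i,j)$, we look up the labels of $i$ and $j$. Together with the current header, they provide the record of this update. We append it to the log and compute the new header by Lemma~\ref{lem:replay}. This takes $\tO(nk)$ operations.

\paragraph{Query}
To return $\mB_{s,t}$, we look up the labels of $s$ and $t$ and apply Lemma~\ref{lem:decode}. This also takes $\tO(nk)$ operations.

\paragraph{Reset}
Group the updates into phases of length $k$. No reset takes place in the first phase. Each later phase starts with exactly $k$ records in the log. During the phase, we run the algorithm of Lemma~\ref{lem:reset} on the stored table and these $k$ records, in separate memory, executing a $1/k$ fraction of its steps with each update. Meanwhile, lookups continue to use the old table and the growing log. When the phase ends, the computed table replaces the old one and we drop the $k$ oldest records, which again leaves exactly $k$. The extra cost per update is $\tO(\MM(n,k,k)n/k^2+nk)$ in the worst case.

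\paragraph{Space}
At any time we hold two tables, at most $2k$ records, and the workspace of Lemma~\ref{lem:reset}, for a total of $O(n^2)$.
\end{proof}

\subsection{Dynamic Distances via Dynamic Adjugate}

Let the vertex set be $\{1,\dots,n\}$, let $\F=\Z_p$ for a prime $p\ge4n$, and let $b=c=(1,\dots,1)^\top$. Sample $n^2$ independent uniform weights $a_{s,t}\in\F$. For a graph $G$, let $\mA(G)_{s,t}=a_{s,t}$ if $s=t$ or $(s,t)$ is an edge, and let $\mA(G)_{s,t}=0$ otherwise.

\begin{lemma}\label{lem:graph}
Fix a graph $G$. With probability at least $1-n^3/p$, the matrix $\mA=\mA(G)$ is admissible and $\dist_G(s,t)=n-1-\deg\mB_{s,t}$ for all $s,t$.
\end{lemma}

\begin{proof}
Regard the weights as variables. The entry $(\mA^\ell)_{s,t}$ is the sum, over all $\ell$-step walks from $s$ to $t$ in $G$ with self-loops added, of the product of the weights along the walk. It is identically zero for $\ell<d:=\dist_G(s,t)$. If $d=\infty$, then~\eqref{eq:series} gives $\mB_{s,t}=0$, as required. Otherwise, the $d$-step walks are the shortest paths, which contribute distinct monomials, so $(\mA^d)_{s,t}$ is a nonzero polynomial of degree $d\le n-1$. Whenever its value is nonzero, \eqref{eq:series} gives $\deg\mB_{s,t}-n=-d-1$.

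Next, the coefficient of $x^r$ in $h$ has degree at most $n-1-r$ in the weights, so $\det h(\mA)$ has degree at most $n(n-1)$. To see that it is a nonzero polynomial, set $a_{s,s}=s$ and all other weights to zero. Then $\mA$ is diagonal and $h=\sum_s\prod_{t\ne s}(x-t)$, so $\det h(\mA)=\prod_s\prod_{t\ne s}(s-t)\ne0$.

The product of all these nonzero polynomials has degree at most $n^2(n-1)+n(n-1)\le n^3$. The claim follows from the Schwartz--Zippel lemma and~\eqref{eq:admissible}.
\end{proof}

\thmdistances*

\begin{proof}
Choose a prime $p=\poly(n)$ with $p\ge4qn^{3+\tau}$, sample and store the weights once, and run Theorem~\ref{thm:adjugate} on $\mA(G)$. An edge insertion or deletion changes at most one entry of $\mA(G)$. We answer a query $(s,t)$ with $n-1-\deg\mB_{s,t}$. The time and space bounds are those of Theorem~\ref{thm:adjugate}.

For correctness, fix the adversary's random choices. Let $G_0,\dots,G_q$ be the graphs it produces when every query is answered with the true distance. These graphs do not depend on the weights. So the conclusion of Lemma~\ref{lem:graph} holds for all of them with probability at least $1-(q+1)n^3/p\ge1-n^{-\tau}$. In that event, induction over the operations shows that the actual execution passes through exactly these graphs and gives only correct answers.
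\end{proof}

It remains to derive the corollary for generic matrices, which the proof above did not use.

\corpowers*

\begin{proof}
Run Theorem~\ref{thm:adjugate} with uniformly random $b,c\in\F^n$. For a fixed generic $\mA$, the determinant $\det h(\mA)$ is a polynomial of degree at most $2n$ in the entries of $b$ and $c$. It is not the zero polynomial. Indeed, choose $b$ such that $b,\mA b,\dots,\mA^{n-1}b$ is a basis, and $c$ such that $c^\top\mA^\ell b$ is $0$ for $\ell<n-1$ and $1$ for $\ell=n-1$. By~\eqref{eq:series}, $h/\chi$ then has leading term $x^{-n}$, so $h=1$.

By~\eqref{eq:admissible}, each version of $\mA$ is thus admissible with probability at least $1-2n/|\F|$. For $|\F|\ge4qn^{1+\tau}$, the union bound from the previous proof applies. The polynomial $\chi$ is maintained explicitly, and a query is answered by
\[
\lfloor x^{n+1}\mB_{s,t}/\chi\rfloor=\sum_{\ell=0}^n(\mA^\ell)_{s,t}\,x^{n-\ell}.\qedhere
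\]
\end{proof}

\section*{AI Disclosure}

This paper, including its proofs, was written by an AI model (Claude).

\end{document}
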